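\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{mcoro}{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Pp}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\supp}{\mathrm{supp}\,}

\title{Entropy rigidity and harmonic measures for foliations by negatively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
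\maketitle

\begin{abstract}
We prove the rigidity theorems of Katok and Ledrappier for compact laminations by negatively curved surfaces, assuming neither a transverse invariant measure nor a closed geodesic. Unless the curvature is constant, the harmonic class of a typical leaf has dimension less than one, and neither an $H$-Gibbs measure nor a Gibbs $u$-state attains the volume entropy. The only exceptions are measures of Matsumoto's type~I, and such exceptions exist. In every dimension we show that equality of entropies forces an identity between cross-ratios, and we prove Alvarez's conjecture on stable conditional measures.
\end{abstract}

\section{Introduction}

The circle at infinity of a closed negatively curved surface carries three natural measure classes: the harmonic class, the visibility class and the Patterson--Sullivan class. Katok \cite{K1,K2} and Ledrappier \cite{L3,L4} proved that they are pairwise singular unless the curvature is constant.

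Let now $(M,\F)$ be a compact foliated space with negatively curved leaves. The first two classes still make sense on each leaf, and both give invariant measures for the foliated geodesic flow $G_t$. The visibility class gives the \emph{Gibbs $u$-states} \cite{BDV,A2}. The harmonic class gives the \emph{$H$-Gibbs measures} of Alvarez \cite{A1}, who showed that they correspond bijectively to Garnett's harmonic measures \cite{Gar}. The two notions agree in constant curvature. We ask whether they can agree otherwise, and whether either can have maximal entropy.

For a foliated bundle over a closed surface these are questions about the base (see \cite{A3}). For a general lamination the classical proofs break down twice. The leaves may contain no closed geodesic, so Liv\v{s}ic's theorem and the uniqueness of equilibrium states are unavailable. There may also be no transverse invariant measure, and then there is no finite Liouville measure with which to average.

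\paragraph{Entropy and type.} Let $\mu$ be an ergodic $H$-Gibbs measure or an ergodic Gibbs $u$-state. We attach three numbers to it:
\begin{itemize}
\item its entropy $h(\mu)$ along the unstable leaves;
\item the sum $\chi(\mu)$ of its positive Lyapunov exponents along the leaves of $\F$;
\item the volume entropy $v(\mu)$ of the universal cover of a typical leaf.
\end{itemize}
For a Gibbs $u$-state one has $h=\chi$.

In the universal cover of a typical leaf, the geodesics seen by $\mu$ may all come from one point at infinity. Following Matsumoto \cite{Mat}, we then say that $\mu$ is of \emph{type I}, and otherwise that it is of \emph{type II}. We call $\mu$ a \emph{funnel} if, in a typical leaf, even the geodesics of $\supp\mu$ all come from one point. A funnel is of type I. Type II is automatic when $\mu$ comes from a transverse invariant measure, and also when typical leaves are surfaces with non-cyclic fundamental group, as in Hirsch's foliation. We write $M_\mu$ for the projection of $\supp\mu$ to $M$.

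\begin{mtheorem}
Let $(M,\F)$ be a compact foliated space whose leaves are surfaces, with a leafwise metric of negative curvature.
\begin{enumerate}
\item Let $\mu$ be an ergodic $H$-Gibbs measure which is not a funnel. Then $h(\mu)\leq\chi(\mu)$, with equality if and only if the curvature is constant on $M_\mu$.
\item Let $\mu$ be an ergodic $H$-Gibbs measure of type II. Then $h(\mu)\leq v(\mu)$, with equality if and only if the curvature is constant on $M_\mu$.
\item Let $\mu$ be an ergodic Gibbs $u$-state of type II. Then $\chi(\mu)\leq v(\mu)$, with equality if and only if the curvature is constant on $M_\mu$.
\end{enumerate}
\end{mtheorem}

When $M$ is a single closed surface these are the three theorems of Katok and Ledrappier. In terms of Brownian motion they read as follows.

\begin{mcoro}
In the same setting, let $m$ be an ergodic harmonic measure, and let $\mu$ be its $H$-Gibbs measure. Suppose that the curvature is not constant on the support of $m$.

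If $\mu$ is not a funnel, then on the circle at infinity of $m$-almost every leaf the harmonic class has Hausdorff dimension less than $1$ for the visual angle. In particular it is singular to the visibility class.

If $\mu$ is of type II, then the dimension of the harmonic class for the Gromov metric is less than the volume entropy of the leaf.
\end{mcoro}

The hypotheses on $\mu$ cannot simply be dropped.

\begin{proposition}
There is a smooth foliation of a closed $3$-manifold by surfaces of non-constant negative curvature with an ergodic funnel $\mu$ which is both an $H$-Gibbs measure and a Gibbs $u$-state, and which satisfies $M_\mu=M$ and $h(\mu)=\chi(\mu)=v(\mu)$.
\end{proposition}

\begin{proof}
Suspend a matrix of $SL_2(\Z)$ with eigenvalues $e^{\pm\kappa}$, $\kappa>0$, and let $\F$ be the weak unstable foliation. Give the leaves the metric $dt^2+e^{2f(t)}dx^2$, where $f(t)-\kappa t$ is $1$-periodic, non-constant and $C^2$-small. The curvature $-(f''+f'^2)$ is negative and not constant.

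The vector field $\partial_t$ is geodesic. Seen as a section of $T^1\F$, it sends the invariant volume of the suspension to an ergodic funnel $\mu$, whose unstable conditional measures are $dx$. The coordinates $(x,\int_t^\infty e^{-f})$ uniformize each leaf by the upper half plane, so $dx$ lies in the harmonic class as well as in the visibility class. Thus $h=\chi=\kappa$. Finally, distances differ by a bounded amount from those of $dt^2+e^{2\kappa t}dx^2$ and the area forms are comparable, so $v=\kappa$.
\end{proof}

\paragraph{Leaves of any dimension.} The dynamical part of the proof does not use the dimension. The harmonic and visibility classes each have a cross-ratio at infinity, and so does the Riemannian distance (see \S\ref{s:families}).

\begin{thmA}\label{A}
Let $(M,\F)$ be a compact foliated space with negatively curved leaves of dimension at least $2$, and let $\mu$ be an ergodic $H$-Gibbs measure or Gibbs $u$-state. Then $h(\mu)\leq v(\mu)$. If equality holds and $\mu$ is of type II, then on almost every leaf the cross-ratio of the corresponding class is $v(\mu)$ times the Riemannian cross-ratio.
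\end{thmA}

In \cite[\S4.3]{A1}, Alvarez asks for a description of the conditional measures of an $H$-Gibbs measure on \emph{stable} leaves. He conjectures that they can lie in the harmonic class only if there is a transverse invariant measure. This follows from the next result, since ergodic components of harmonic measures live on disjoint saturated sets.

\begin{thmA}\label{B}
Let $m$ be an ergodic harmonic measure on a compact foliated space with negatively curved leaves. The stable conditional measures of its $H$-Gibbs measure are in the class of the measures which represent the harmonic densities of $m$ on the sphere at infinity. Either they are almost surely singular to the harmonic class, or $m$ is the product of the leafwise volume with a transverse invariant measure.
\end{thmA}

We do not obtain local symmetry in dimension three or more. For a single closed manifold, the analogue of item 3 of the Main Theorem is Katok's entropy conjecture, proved near real and complex hyperbolic metrics by Humbert \cite{Hu} and recently in general in \cite{OA}. The analogues of items 1 and 2 are conjectures of Sullivan and Kaimanovich, and we do not prove them.

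\paragraph{The argument of the two pasts.} A leaf has no canonical Patterson--Sullivan class with which to compare $\mu$. We use the finite measures $e^{-s\,d(o,\cdot)}\vol$, $s>v$, in its place, and we proceed in three steps.
\begin{itemize}
\item The number $s-h(\mu)$ is an average of relative entropies. So if $h=v$, then as $s\downarrow v$ these measures, seen from a typical point $\eta$ at infinity, converge to the conditional measure of $\mu$ on the geodesics coming from $\eta$ (Proposition \ref{p:volume}).
\item In type II the same leaf contains two typical points $\eta,\eta'$. The two limits come from one sequence of measures, and comparing them gives Theorem \ref{A}.
\item On a surface, each case of equality makes the boundary M\"obius equivalent to that of a hyperbolic plane (\S\ref{s:surfaces}). A theorem of Biswas \cite{Bi} then gives constant curvature.
\end{itemize}

The use of Jensen's inequality on an increasing partition is due to Ledrappier \cite{L1}, and the passage $s\downarrow v$ goes back to Patterson \cite{Pa}. The closest result to Theorem \ref{A} that we know is that of Buzzi, Shi, Yang and Yang \cite{BSYY}. For one-dimensional expanding foliations with homogeneous exponential growth, they show that a Gibbs state of maximal entropy has a log-Jacobian measurably cohomologous to a constant. We need no hypothesis on growth. For foliations with a transverse invariant measure, a different entropy rigidity theorem is due to Boland and Connell \cite{BC}. Lemma \ref{l:dichotomy} and the alternative in Theorem \ref{B} extend to variable curvature results proved by Matsumoto \cite{Mat} for hyperbolic leaves.

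\section{Gibbs measures and the foliated geodesic flow}

\subsection{Leaves and their boundaries}

Throughout, $(M,\F)$ is a compact foliated space with $C^\infty$ leaves of dimension at least $2$. It carries a leafwise metric of negative curvature which is transversely continuous in the $C^\infty$ topology. By compactness the leaves have uniformly bounded geometry, and their curvature lies between constants $-b^2\leq-a^2<0$.

For $z\in T^1\F$, let $X=X_z$ be the universal cover of its leaf, to which we lift $z$. Put $\overline X=X\cup\partial X$. The geodesic $c_z$ directed by $z$ has a \emph{past} $z^-$ and a \emph{future} $z^+$ in $\partial X$. The function
$$\beta_z(y)=\lim_{t\to\infty}\big(d(y,c_z(-t))-t\big)$$
vanishes on the unstable horosphere of $z$ and grows along the geodesics coming from $z^-$.

The map $G_{-t}$ contracts unstable leaves by a factor at most $e^{-at}$. Since the injectivity radius is bounded below, the unstable leaf $W^u(z)$ lifts bijectively to $T^1X$. We identify it with $\partial X\setminus\{z^-\}$ by $y\mapsto y^+$. Under these identifications $G_t:W^u(z)\to W^u(G_tz)$ is the identity.

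Fix $o\in X$. The Gromov product $(\cdot|\cdot)_o$ extends continuously to $\overline X\times\overline X$ off the diagonal of the boundary, and
\begin{equation}\label{e:busemann}
\beta_z(y)=\beta_z(o)+d(o,y)-2(y|z^-)_o .
\end{equation}
The \emph{cross-ratio} of a function $\Phi$ of two distinct points of $\partial X$ is
$$[\Phi](\eta,\eta';\xi,\xi')=\Phi(\eta,\xi)+\Phi(\eta',\xi')-\Phi(\eta,\xi')-\Phi(\eta',\xi).$$
The \emph{Riemannian cross-ratio} is $[F]$, where $F(\eta,\xi)=2(\eta|\xi)_o$. It does not depend on $o$.

\subsection{Gibbs families}\label{s:families}

\begin{defi}
A Gibbs family is a measurable family of Radon measures $\lambda_z$ on $W^u(z)$, $z\in T^1\F$, with the following properties.
\begin{enumerate}
\item On each $\partial X$ there are a finite non-atomic measure $\nu$ of full support, and a continuous positive function $\Theta$ of two distinct points, such that every $\lambda_z$ is a multiple of $\Theta(z^-,\cdot)\,\nu$.
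\item The cocycle $c_t$ defined by $\lambda_{G_tz}=e^{c_t(z)}\lambda_z$ is bounded for $|t|\leq1$.
\end{enumerate}
The cross-ratio of the family is $[\log\Theta]$. A Gibbs measure for $\lambda$ is a $G_t$-invariant probability $\mu$ whose conditional measures on unstable leaves are proportional to the $\lambda_z$. Its entropy is $h(\mu)=\int c_1\,d\mu$.
\end{defi}

We write $\lambda_\eta$ for the measure, defined up to a factor, which is attached to a past $\eta$. We need two examples.

\paragraph{The harmonic family.} Let $\nu^H_x$ be the exit law of the Brownian motion started at $x$. Let $k(x,y;\xi)=(d\nu^H_y/d\nu^H_x)(\xi)$ be the Poisson kernel and $\Theta_x$ the Na\"im kernel. In pinched negative curvature these kernels are continuous and positive \cite{AS,An}, and
$$\Theta_y(\eta,\xi)=\frac{\Theta_x(\eta,\xi)}{k(x,y;\eta)\,k(x,y;\xi)}.$$
Put $\lambda^H_z=\Theta_x(z^-,\cdot)\,\nu^H_x$, where $x$ is the base point of $z$. Then $c_t(z)=-\log k(c_z(0),c_z(t);z^-)$, which is bounded for $|t|\leq1$ by Harnack's inequality. The Gibbs measures of this family are the $H$-Gibbs measures (\cite{L2} and \cite[Theorem 4.4]{A1}).

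\paragraph{The visibility family.} Let $J(z)$ be the trace of the second fundamental form of the unstable horosphere at $z$. It is continuous on $T^1\F$ and uniformly H\"older along the leaves. Let $\lambda^L_z$ have density
$$\psi_z(y)=\exp\int_0^\infty\big(J(G_{-t}z)-J(G_{-t}y)\big)\,dt$$
with respect to the volume of that horosphere. Then $c_t=\int_0^tJ\circ G_s\,ds$. The Gibbs measures of this family are the Gibbs $u$-states \cite{BDV,A2}. For any invariant probability we put $\chi(\mu)=\int J\,d\mu$.

Property 1 comes from the absolute continuity of the horospherical foliations (see \cite[Chapter 7]{PPS}). Its proof uses only the pinching and a bound on the derivative of the curvature. If $\nu^L_x$ is the visibility measure at $x$, then $\rho(x,\eta)=(d\nu^L_x/d\nu^L_o)(\eta)$ is continuous and $\log\rho$ is uniformly H\"older in $x$. In the coordinates (base point, past), the Liouville measure of $T^1X$ is $\rho(x,\eta)\,d\vol(x)\,d\nu^L_o(\eta)$. Its invariance under $G_{-t}$, with $t\to\infty$, shows that $\rho(\cdot,z^-)$ is proportional to $\psi_z$ on the horosphere of $z$. So the \emph{Liouville current} $\LL$, which is the measure induced on the space of geodesics, satisfies
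\begin{equation}\label{e:liouville}
\LL=\Lambda\;\nu^L_o\otimes\nu^L_o,\qquad \lambda^L_\eta\propto\Lambda(\eta,\cdot)\,\nu^L_o,
\end{equation}
with $\Lambda$ continuous, positive and symmetric.

\subsection{The class of the past}

Let $\mu$ be an ergodic Gibbs measure. Choose a finite foliated atlas whose plaques are small discs with connected intersections, and disintegrate $\mu$ on the unit tangent bundles $T^1P$ of the plaques. By invariance, the conditional measures of $\mu$ on weak unstable plaques are proportional to $\lambda_\eta\otimes dt$. In Hopf coordinates, the conditional measure on $T^1P$ is therefore the restriction of
\begin{equation}\label{e:product}
\Theta(\eta,\xi)\,d\pi_P(\eta)\,d\nu(\xi)\,dt
\end{equation}
for some measure $\pi_P$ on $\partial X$.

For every $\eta$, the measure $\lambda_\eta\otimes dt$ charges the vectors based in any given open subset of $P$. This has two consequences on the overlap of two charts. The two transverse measures induced by $\mu$ are equivalent, and $\pi_P$ is equivalent to $\pi_{P'}$ for almost every pair of overlapping plaques. After removing a saturated null set, we obtain on each $\partial X$ a measure class $[\pi]$ which is invariant under deck transformations. We call it the \emph{class of the past}. By \eqref{e:product}, it is the class of the stable conditional measures.

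The measure $\mu$ is of \emph{type I} if $[\pi]$ is almost surely the class of a Dirac mass, and of \emph{type II} otherwise. If $\mu$ comes from a transverse invariant measure, then $[\pi]=[\nu]$, so $\mu$ is of type II. In type I the deck group fixes a point at infinity. It has no parabolic element, so it is trivial or infinite cyclic. This justifies the two criteria given in the introduction.

\begin{lemma}\label{l:dichotomy}
Let $z\mapsto\Sigma_z\subset\partial X_z$ be a measurable family of closed sets which depends only on the leaf and is invariant under deck transformations. If $\Sigma_z$ has at least two points on a set of positive $\mu$-measure, then $\Sigma_z=\partial X_z$ almost surely. In particular, in type II the class $[\pi]$ has full support.
\end{lemma}

\begin{proof}
By ergodicity $\Sigma_z$ has at least two points almost surely. Let $f(z)$ be the distance from the base point of $z$ to the union of the geodesics with both ends in $\Sigma_z$. This is a finite measurable function on $T^1\F$. If $z^+\notin\Sigma_z$, then $f(G_tz)\to\infty$. So $z^+\in\Sigma_z$ almost surely, by Poincar\'e recurrence. The unstable conditional measures have full support, and $\Sigma_z$ is closed and constant along $W^u(z)$. Hence $\Sigma_z=\partial X_z$.
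\end{proof}

\paragraph{Proof of Theorem \ref{B}.} On the universal cover of almost every leaf, the local densities of $m$ extend to a positive harmonic function $f$, defined up to a factor. It has a representation $f=\int k(o,\cdot\,;\eta)\,d\pi(\eta)$. The $H$-Gibbs measure of $m$ is built in \cite[Propositions 3.6 and 4.8]{A1} by integrating the measures $\lambda^H_\eta\otimes dt$ against $\pi$. So $[\pi]$ is the class of the past, which proves the first assertion.

Start the leafwise Brownian motion $\omega_t$, with generator $\Delta$, from the law $m$. It is stationary and ergodic \cite{Gar}. The function $|\nabla\log f|$ is well defined and bounded on $M$, and $\Delta\log f=-|\nabla\log f|^2$. The ergodic theorem gives, almost surely,
$$\frac1t\log\frac{f(\omega_t)}{f(\omega_0)}\longrightarrow-\int|\nabla\log f|^2\,dm .$$
If this integral vanishes, the densities of $m$ are constant, and $m$ comes from a transverse invariant measure.

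Otherwise $f(\omega_t)\to0$ almost surely. Suppose that $\pi$ is not singular to $\nu^H_o$. Then $\pi\geq\varepsilon\,\nu^H_o|_E$ for some $\varepsilon>0$ and some set $E$ with $\nu^H_o(E)>0$, so $f(x)\geq\varepsilon\,\nu^H_x(E)$. The martingale $\nu^H_{\omega_t}(E)$ tends to $1$ on the event $\omega_\infty\in E$, which has positive probability. So this can happen only on a null set of leaves.\hfill$\square$

\section{Entropy and cross-ratios}

In this section $\mu$ is an ergodic Gibbs measure for a family $\lambda$, and $h=h(\mu)$. The volume entropy $\limsup R^{-1}\log\vol\,B(o,R)$ of $X_z$ is a measurable function of $z$ which is constant on leaves. So it is almost surely equal to a constant $v=v(\mu)$.

\subsection{Increasing partitions}

We begin with two standard lemmas. The construction in the second is that of Ledrappier and Strelcyn \cite{LS}.

\begin{lemma}\label{l:coboundary}
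Let $T$ preserve a probability measure, and let $g$ be a finite measurable function with $g\circ T-g$ bounded above. Then $g\circ T-g$ is integrable with integral $0$, and $g\circ T^n/n\to0$ almost surely.
\end{lemma}

\begin{proof}
By Birkhoff's theorem, $(g\circ T^n-g)/n$ converges almost surely to the conditional expectation of $g\circ T-g$ with respect to the invariant sets. It also converges to $0$ in probability.
\end{proof}

\begin{lemma}\label{l:partition}
There is a measurable partition $\Pp$ of $T^1\F$ such that $G_{-1}\Pp$ refines $\Pp$ and, for almost every $z$, the atom $\Pp(z)$ is a neighbourhood of $z$ in $W^u(z)$ of diameter at most $1$.
\end{lemma}

\begin{proof}
Cover $T^1\F$ by finitely many boxes $B_i$ of the unstable lamination, with plaques of diameter at most $1$. Choose continuous functions $f_i$, Lipschitz along the leaves and compactly supported in $B_i$, with $\max_if_i\geq1$. Integrating in $r$, we find $r\in(0,1)$ such that
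$$\sum_i\sum_{k\geq0}\mu\big(|f_i-r|\leq e^{-ak/2}\big)<\infty .$$
Define a partition $\QQ$ as follows. Two points are in the same atom if they belong to the same sets $\{f_i>r\}$, and if they lie in the same plaque of $B_i$ for the first $i$ such that $f_i>r$.

Put $\Pp=\bigvee_{k\geq0}G_k\QQ$. By the Borel--Cantelli lemma, for almost every $z$ the atom $\QQ(G_{-k}z)$ is a neighbourhood of $G_{-k}z$ for every $k$, and it contains an unstable ball of radius $Ce^{-ak/2}$ for large $k$. Since $G_{-k}$ contracts by $e^{-ak}$, the atom $\Pp(z)$ is a neighbourhood of $z$.
\end{proof}

For $N\in\Z$ put $\Pp_N=G_{-N}\Pp$. As subsets of $\partial X$, the atoms $\Pp_N(z)$ and $\Pp(G_Nz)$ coincide. For $N\geq0$ the atoms of $\Pp_N$ have diameter at most $e^{-aN}$. By recurrence, for almost every $z$ the interiors of the atoms $\Pp_{-k}(z)$ exhaust $W^u(z)$ as $k\to\infty$.

Inside an atom $P$ of $\Pp$ we consider only the atoms $A$ of $\Pp_N$ with nonempty interior. They are countably many, and almost surely they carry the whole conditional measure. We put $p(A)=\lambda_z(A)/\lambda_z(P)$ for $z\in P$.

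\begin{lemma}\label{l:comparison}
Fix $N\geq1$. Suppose that numbers $q(A)>0$ are attached to the atoms of $\Pp_N$, with sum at most $1$ in each atom of $\Pp$, and that
\begin{equation}\label{e:q}
-\log q(\Pp_N(z))=\kappa(z)+g(z)-g(G_Nz)
\end{equation}
for measurable functions $\kappa$ bounded and $g$ finite. Then $\delta=\int\kappa\,d\mu-Nh$ is nonnegative, and
$$\int\sum_{A\subset\Pp(z)}|q(A)-p(A)|\;d\mu(z)\leq\sqrt{2\delta}.$$
\end{lemma}

\begin{proof}
Since $q\leq1$, we have $g\circ G_N-g\leq\kappa$. By Lemma \ref{l:coboundary}, the left side of \eqref{e:q} has integral $\int\kappa\,d\mu$. The numbers $p(A)$ satisfy \eqref{e:q} with $\kappa=c_N$ and $g(z)=\log\lambda_z(\Pp(z))$. So $-\log p(\Pp_N(z))$ has integral $Nh$. Subtracting and disintegrating on $\Pp$, we get
$$\delta=\int\sum_{A\subset\Pp(z)}p(A)\log\frac{p(A)}{q(A)}\;d\mu(z).$$
Complete $q$ to a probability by adding a point at which $p$ vanishes. By Pinsker's inequality, the inner sum is at least $\frac12\big(\sum|p(A)-q(A)|\big)^2$. The Cauchy--Schwarz inequality finishes the proof.
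\end{proof}

The proof also shows that $h$ is the conditional entropy of $\Pp_1$ given $\Pp$, which explains its name.

\subsection{Comparison with another family}

\begin{proposition}\label{p:families}
Let $\lambda'$ be a Gibbs family with cocycle $c'$. Then $h\leq\int c'_1\,d\mu$. If equality holds, then $\lambda'_z$ is proportional to $\lambda_z$ for almost every $z$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:comparison} to $q(A)=\lambda'_z(A)/\lambda'_z(\Pp(z))$, with $\kappa=c'_N$. This gives the inequality. In the case of equality, $q=p$ for every $N$. The atoms of $\Pp_N$ shrink to points, so $\lambda'_z$ and $\lambda_z$ are proportional on $\Pp(z)$. The same statement at $G_{-k}z$ shows that they are proportional on $\Pp_{-k}(z)$ for every $k$, hence on $W^u(z)$.
\end{proof}

\subsection{Comparison with the volume}

For $s>v$, consider on $X_z$ the measure
$$\sigma^s_z=e^{-s\beta_z}\,\vol .$$
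It depends only on $W^u(z)$, and $\sigma^s_{G_tz}=e^{st}\sigma^s_z$. For $A\subset W^u(z)$ and $N\in\R$, define the cone
$$C_z(A,N)=\{c_y(t):y\in A,\ t\geq N\}.$$
If $A$ is bounded, then $\beta_z-d(o,\cdot)$ is bounded on this cone. So the cone has finite $\sigma^s_z$-measure, for almost every $z$.

\begin{proposition}\label{p:volume}
We have $h\leq v$. If $h=v$, there is a sequence $s_j\downarrow v$ such that, for almost every $z$,
\begin{equation}\label{e:limit}
\frac{\int f\,d\sigma^{s_j}_z}{\int f_0\,d\sigma^{s_j}_z}\longrightarrow\frac{\int f\,d\lambda_z}{\int f_0\,d\lambda_z}
\end{equation}
for all continuous $f,f_0$ with compact support in $\overline X_z\setminus\{z^-\}$ such that $\int f_0\,d\lambda_z>0$.
\end{proposition}

\begin{proof}
Put $g(z)=\log\sigma^s_z\big(C_z(\Pp(z),0)\big)$. For an atom $A\subset\Pp(z)$ of $\Pp_N$, put
$$q^s(A)=e^{-g(z)}\,\sigma^s_z\big(C_z(A,N)\big).$$
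These cones are disjoint subsets of $C_z(\Pp(z),0)$, so the numbers $q^s(A)$ have sum at most $1$. Moreover $C_z(\Pp_N(z),N)=C_{G_Nz}(\Pp(G_Nz),0)$, and therefore
$$-\log q^s(\Pp_N(z))=sN+g(z)-g(G_Nz).$$
Lemma \ref{l:comparison} applies with $\delta=N(s-h)$. Thus $h\leq s$ for all $s>v$.

Suppose that $h=v$, and take $s_j=v+4^{-j}$. For each $N$ the bounds $\sqrt{2\delta}$ are summable in $j$. So for almost every $z$ and every $N$,
\begin{equation}\label{e:atoms}
\sum_{A\subset\Pp(z)}|q^{s_j}(A)-p(A)|\longrightarrow0\qquad(j\to\infty).
\end{equation}
In particular the cones $C_z(A,N)$ carry, in the limit, the whole relative mass of $C_z(\Pp(z),0)$.

The map $(y,t)\mapsto c_y(t)$ extends to a homeomorphism from $W^u(z)\times(-\infty,+\infty]$ onto $\overline X\setminus\{z^-\}$. So the oscillation of a continuous function on $A\cup C_z(A,N)$ tends to $0$ as $N\to\infty$, uniformly in $A\subset\Pp(z)$. By \eqref{e:atoms}, the normalized restriction of $\sigma^{s_j}_z$ to $C_z(\Pp(z),0)$ converges weakly on $\overline X$ to the normalized restriction of $\lambda_z$ to $\Pp(z)$.

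Now apply this at $G_{-k}z$. This changes $\sigma^s_z$ and $\lambda_z$ only by constant factors, and it replaces the cone by $C_z(\Pp_{-k}(z),-k)$. For large $k$, this cone together with its boundary at infinity contains the supports of $f$ and $f_0$. This gives \eqref{e:limit}.
\end{proof}

\paragraph{Proof of Theorem \ref{A}.} The inequality is in Proposition \ref{p:volume}. Suppose that $h=v$ and that $\mu$ is of type II. Call a vector \emph{good} if it satisfies \eqref{e:limit}. For almost every plaque $P$, the good vectors have full conditional measure in $T^1P$. By Lemma \ref{l:dichotomy}, their pasts are then dense in $\partial X$.

Let $z,z'\in T^1P$ be good, with distinct pasts $\eta,\eta'$. We have
$$\sigma^s_{z'}=e^{-s(\beta_{z'}-\beta_z)}\,\sigma^s_z .$$
By \eqref{e:busemann}, the function $\beta_{z'}-\beta_z$ extends continuously to $\overline X\setminus\{\eta,\eta'\}$. On the boundary it equals $F(\eta,\cdot)-F(\eta',\cdot)$ up to an additive constant. Use \eqref{e:limit} at $z$ and at $z'$, with test functions supported away from $\eta$ and $\eta'$. We obtain
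$$\lambda_{\eta'}\propto e^{v(F(\eta',\cdot)-F(\eta,\cdot))}\,\lambda_\eta .$$
Since $\Theta$ is continuous and $\nu$ has full support, the function
$$\xi\longmapsto(\log\Theta-vF)(\eta',\xi)-(\log\Theta-vF)(\eta,\xi)$$
is constant on $\partial X\setminus\{\eta,\eta'\}$. In other words $[\log\Theta]=v[F]$ at $(\eta,\eta';\xi,\xi')$ for all $\xi,\xi'$. The pairs $(\eta,\eta')$ obtained in this way are dense, so the identity holds everywhere.\hfill$\square$

\section{Foliations by surfaces}\label{s:surfaces}

From now on the leaves have dimension $2$.

\subsection{Recognizing the hyperbolic plane}

On the unit circle $S^1$ put
$$F_0(\eta,\xi)=-2\log|\xi-\eta|,\qquad\lambda^0_\eta=\frac{|d\xi|}{|\xi-\eta|^2}.$$
The Riemannian cross-ratio of the hyperbolic plane of curvature $-\kappa^2$ is $[F_0]/\kappa$. We use the following theorem, in which no group acts.

\begin{theorem}[Biswas \cite{Bi}]\label{t:biswas}
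Let $X$ and $Y$ be complete simply connected surfaces with curvature in $[-b^2,-1]$. Every homeomorphism $\partial X\to\partial Y$ which preserves the Riemannian cross-ratio extends to an isometry.
\end{theorem}

Multiplying both metrics by the same constant, we get the following criterion.
\begin{quote}
$(*)$\quad If some homeomorphism $\partial X\to S^1$ carries $[F]$ to a positive multiple of $[F_0]$, then $X$ has constant curvature.
\end{quote}

We also use Crofton's formula for the Liouville current \cite{Ot}. With the appropriate normalization of $\LL$, for $\eta,\eta',\xi,\xi'$ in cyclic order,
\begin{equation}\label{e:crofton}
[F](\eta,\eta';\xi,\xi')=-\LL\big([\eta,\eta']\times[\xi,\xi']\big).
\end{equation}

\begin{lemma}\label{l:affine}
Suppose that a homeomorphism $\partial X\to S^1$ carries $\lambda^L_\eta$ to a multiple of $\lambda^0_\eta$ for every $\eta$. Then $X$ has constant curvature.
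\end{lemma}

\begin{proof}
Identify $\partial X$ with $S^1$. By \eqref{e:liouville}, $\LL=|\xi-\eta|^{-2}\,d\varpi(\eta)\,|d\xi|$ for some measure $\varpi$. Since $\LL$ is symmetric, $\varpi(I)\,|I'|=|I|\,\varpi(I')$ for all disjoint closed arcs $I,I'$. So $\varpi$ is a multiple of the Lebesgue measure.

By \eqref{e:crofton}, $[F]$ is then a fixed positive multiple of $[F_0]$ on quadruples in cyclic order. The functions $F$ and $F_0$ are symmetric, so their cross-ratios at any other ordering of four points are signed sums of these. We conclude by $(*)$.
\end{proof}

\begin{lemma}\label{l:equation}
Suppose that $[\log\Lambda]=v[F]$ on $\partial X$ for some $v>0$. Then $X$ has constant curvature.
\end{lemma}

\begin{proof}
Let $x_\eta$ be an increasing primitive of $\lambda^L_\eta$ on $\partial X\setminus\{\eta\}$. It is a homeomorphism onto $\R$. Indeed, the unit arc on either side of $G_{-t}z$ has $\lambda^L_{G_{-t}z}$-mass bounded below, so its $\lambda^L_z$-mass is at least $Ce^{at}$.

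Take disjoint arcs $[\eta_0,\eta_1]$ and $[\xi_0,\xi_1]$, and parametrize them by
$$p=\int_{\eta_0}^{\eta}\frac{\Lambda(\cdot,\xi_0)}{\Lambda(\eta_0,\xi_0)}\,d\nu^L_o,\qquad q=\int_{\xi_0}^{\xi}\Lambda(\eta_0,\cdot)\,d\nu^L_o .$$
Then $\LL=e^{w}\,dp\,dq$, where $w=[\log\Lambda](\eta_0,\eta;\xi_0,\xi)$. The hypothesis and \eqref{e:crofton} give Liouville's equation
$$w(p,q)=-v\int_0^p\!\!\int_0^qe^{w}.$$
By Gronwall's lemma its only continuous solution is $w=-2\log(1+vpq/2)$. Hence on $[\xi_0,\xi_1]$ the function $x_\eta$ is an affine function of $q/(1+vpq/2)$, while $x_{\eta_0}$ is an affine function of $q$. So any two of the charts $x_\eta$ differ locally by a homography, and they define a projective structure on the circle $\partial X$.

Consider its developing map, with values in the universal cover of $\R P^1$. Each $x_\eta$ is onto $\R$. So the arc between two consecutive lifts of $\eta$ is developed onto exactly one turn, and this holds for every $\eta$. The developing map therefore descends to a homeomorphism $\partial X\to\R P^1\cong S^1$. In this coordinate $x_\eta$ is a homography with pole $\eta$, so $\lambda^L_\eta\propto\lambda^0_\eta$. Lemma \ref{l:affine} applies.
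\end{proof}

\subsection{Uniformization}

Let $\phi$ be a conformal map from the Poincar\'e disc onto $X$. By the Ahlfors--Schwarz lemma it is bi-Lipschitz, with constants depending only on $a$ and $b$. So it identifies $S^1$ with $\partial X$. Harmonic measures and Green functions are conformally invariant. Under this identification we therefore have
\begin{equation}\label{e:conformal}
\lambda^H_\eta\propto\lambda^0_\eta,\qquad[\log\Theta]=[F_0],
\end{equation}
where $\Theta$ is the Na\"im kernel.

\begin{lemma}\label{l:closed}
The set $Z$ of vectors $z\in T^1\F$ for which $\lambda^H_z$ and $\lambda^L_z$ are proportional is closed.
\end{lemma}

\begin{proof}
It is enough to see that both families are continuous in $z$, for vague convergence on the unstable leaves. For $\lambda^L$, this follows from the continuity of $J$ and the uniform convergence of the integral which defines $\psi_z$.

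For $\lambda^H$, normalize $\phi=\phi_z$ so that its derivative at the origin sends the positive real direction to the direction of $z$. This determines $\phi_z$ up to a reflection, which plays no role. By Candel's theorem \cite{Ca}, $\phi_z$ depends continuously on $z$, uniformly on compact sets. These maps are uniformly bi-Lipschitz. By the stability of quasi-geodesics, the point $\phi_z^{-1}(z^-)$ and the embedding $W^u(z)\to S^1$ depend continuously on $z$. We conclude by \eqref{e:conformal}.
\end{proof}

\subsection{Rigidity}

\paragraph{End of the proof of the Main Theorem.} The inequalities are Propositions \ref{p:families} and \ref{p:volume}. If the curvature is $-\kappa^2$ on $M_\mu$, then $h=\chi=v=\kappa$. Conversely, in each case of equality it is enough to show that almost every leaf has constant curvature. The value is then almost surely the same by ergodicity, and the curvature is constant on $M_\mu$ by continuity.

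\emph{Item 1.} Suppose that $h=\chi$. By Proposition \ref{p:families} the set $Z$ has full measure, so it contains $\supp\mu$ by Lemma \ref{l:closed}. The conditional measures of $\mu$ have full support in the weak unstable plaques, so $\supp\mu$ is a union of weak unstable leaves.

Let $\Sigma_z$ be the set of pasts of the vectors of $T^1X_z$ which project into $\supp\mu$. Every weak unstable leaf of $T^1X_z$ meets the unit circle at the base point of $z$. So $\Sigma_z$ is the image of the trace of $\supp\mu$ on this circle. Hence it is closed and depends measurably on $z$. Since $\mu$ is not a funnel, Lemma \ref{l:dichotomy} gives $\Sigma_z=\partial X_z$ almost surely.

On almost every leaf we thus have $\lambda^L_\eta\propto\lambda^H_\eta\propto\lambda^0_\eta$ for every $\eta$, and Lemma \ref{l:affine} applies.

\emph{Item 2.} If $h=v$, then Theorem \ref{A} and \eqref{e:conformal} give $v[F]=[F_0]$ on almost every leaf, and $(*)$ applies.

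\emph{Item 3.} If $\chi=v$, then Theorem \ref{A} gives $[\log\Lambda]=v[F]$ on almost every leaf, and Lemma \ref{l:equation} applies.\hfill$\square$

\paragraph{Proof of the Corollary.} By \cite{A1}, the measure $\mu$ is ergodic and has the same typical leaves as $m$. In particular $M_\mu=\supp m$. Let $B(z)$ be the unit ball around $z$ in $W^u(z)$, and put $B_n(z)=G_{-n}B(G_nz)$. For any Gibbs family $\lambda'$,
$$\log\lambda'_z(B_n(z))=-c'_n(z)+g(G_nz),\qquad\text{where }g(z)=\log\lambda'_z(B(z)).$$
Since $B_1(z)\subset B(z)$, we have $g\circ G_1-g\leq c'_1$. By Lemma \ref{l:coboundary} and Birkhoff's theorem, for almost every $z$,
$$\lambda^H_z(B_n(z))=e^{-hn+o(n)},\qquad\lambda^L_z(B_n(z))=e^{-\chi n+o(n)}.$$

The set $B_n(z)$ is an arc around $z^+$. Its two halves have comparable visibility measure, by bounded distortion. For the Gromov metric $e^{-(\cdot|\cdot)_o}$ it lies between two balls centred at $z^+$ with radii comparable to $e^{-n}$. So on almost every leaf, at almost every point for the harmonic class, this class has local dimension $h/\chi$ for the visual angle and $h$ for the Gromov metric. Items 1 and 2 of the Main Theorem give $h/\chi<1$ and $h<v$ under the respective hypotheses.\hfill$\square$

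\end{document}
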